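\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\esp}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\hbt}{\hat{\boldsymbol\theta}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A short proof of the minimax rates for $\ell_2$-norm estimation
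and testing in sparse linear regression with unknown variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpentier, Collier, Comminges, Tsybakov and Wang determined the minimax rates
for estimating the $\ell_2$-norm of a sparse regression vector, for estimating
its square, and for testing that the vector is zero, when the noise level is
unknown. We give a short self-contained proof of their result. One statistic
replaces their four estimators: it ranks the coordinates, keeps the first
$\min(s^2,p)$, and takes the inner product of two independent estimates on these
coordinates. The proof also shows that bounded fourth moments of the design and
of the noise are enough to attain the rates.
\end{abstract}

\section{Introduction}

Let $(\XX,\bY)$ be observed in the linear model
\begin{equation}\label{model}
\bY=\XX\bt+\sigma\bxi ,
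\end{equation}
with an $N\times p$ design matrix $\XX$ and a noise vector $\bxi\in\RR^N$ whose
entries $X_{ij}$, $\xi_i$ are all independent, centered and of unit variance.
Both $\sigma>0$ and $\bt$ are unknown, and $\bt$ lies in the set $B_0(s)$ of
vectors of $\RR^p$ with at most $s$ nonzero entries, $1\le s\le p$. The law of
the data is $\prob_{\bt,\sigma}$ and the corresponding expectation is
$\esp_{\bt,\sigma}$. Fix $\delta\in(0,1)$.

\medskip
{\bf Estimation of $\|\bt\|_2$ and $Q(\bt)=\|\bt\|_2^2$.}
A quantity $\phi$, which may depend on $\sigma$, is the minimax rate for a
functional on a class of vectors if two things hold. Some estimator has error
larger than $C_\delta\phi$ with probability at most $\delta$, for all $\bt$ in
the class and all $\sigma$. Every estimator has error larger than $c_\delta\phi$
with probability at least $\delta$, for some $\bt$ in the class and some
$\sigma$. We write $\phi_*$ for the rate for $\|\bt\|_2$ on $B_0(s)$, and
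$q^*_{s,\kappa}$ for the rate for $Q(\bt)$ on
$B_0(s)\cap\{\|\bt\|_2\le\kappa\}$.

\medskip
{\bf Signal detection.}
The risk of a test $\Delta\in\{0,1\}$ of the hypothesis $\bt=\mathbf 0$ at
separation $\rho>0$ is
\[
R(\Delta,\rho)=\sup_{\sigma>0}\prob_{\mathbf 0,\sigma}(\Delta=1)
+\sup_{\sigma>0}\ \sup_{\bt\in B_0(s),\,\|\bt\|_2\ge\sigma\rho}
\prob_{\bt,\sigma}(\Delta=0).
\]
The minimax separation $\rho_*$ is the infimum of all $\rho$ with
$\inf_\Delta R(\Delta,\rho)\le\delta$.

\medskip
The main theorem of \cite{CCCTW} gives the order of $\rho_*$, $\phi_*$ and
$q^*_{s,\kappa}$. It is stated in Section~3 of that paper and made precise in its
Theorems 2--7. (All such numbers refer to the arXiv version.) Our purpose is to
prove it more simply.

\section{Related work}

\paragraph{Signal detection.}
Non-asymptotic separation rates in the Gaussian mean model go back to
\cite{Baraud}. For the model \eqref{model}, detection with known and with unknown
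variance is studied in \cite{ITV,Verzelen}. The rate for known variance and $p$
at most a fraction of $N$ is found in \cite{CCCTW19}. More recently, \cite{Hung}
reduced regression testing to mean testing and obtained rates under privacy
constraints, up to logarithmic factors.

\paragraph{Estimation of $\|\bt\|_2$ and $\|\bt\|_2^2$.}
The rates in the Gaussian mean model are derived in \cite{CCT}, and highly sparse
regression is treated in \cite{Guo}. The only proof that we know of the full
result for unknown $\sigma$ is the one in \cite{CCCTW}. It has four cases,
according to whether $p$ is small compared with $N$ and whether $s\le\sqrt p$.
The estimators are U-statistics, thresholded in the sparse cases at a level that
involves an estimate of $\sigma$. Their analysis relies on oracle inequalities
for the Square-Root Slope, on small ball bounds for projections, and on the
concentration inequality for polynomials of \cite{AW}.

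\paragraph{Origin of the arguments.}
From \cite{CCCTW} we keep the plan of correcting a preliminary estimator on fresh
data (see also \cite{CV}), and the observation that this estimator need only be
accurate to order $\sigma$. Selecting coordinates on one subsample and summing
over them on another is done in \cite{CCCTW,LCWY}, and \cite{LCWY} also uses
medians of means for sparse testing under heavy tails. Medians of means
\cite{LM}, screening by rank \cite{FL} and products of independent estimates are
standard devices. Lemma~\ref{lem:design} is an instance of the small ball method
\cite{Mendelson,LecueMendelson}. Lemma~\ref{lem:moment} uses the distance from a
column to the span of the others, as do \cite{CCCTW19,CCCTW}. The lower bound
follows the route of \cite{ITV,Verzelen,CCCTW}, with the computation shortened by
a known determinant identity (see, e.g., \cite{CaiGuo}). What appears to be new
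is the rule of keeping exactly $\min(s^2,p)$ coordinates, together with its
analysis in Section~\ref{sec:proof1}.

\section{Summary of the results}

Put
\[
\psi=s\log\big(1+\sqrt p/s\big).
\]
Suppose that $s\log(ep/s)\le\kappa_0N$, where $\kappa_0>0$ is small enough in
terms of $\delta$ and of a bound on the fourth moments of the entries of $\XX$
and $\bxi$. We prove the following. The upper bounds hold for all such entries,
and the matching lower bounds hold for Gaussian entries.
\begin{itemize}
\item {\bf Signal detection.} $\rho_*\asymp\sqrt{\psi/N}$.
\item {\bf Estimation of $\|\bt\|_2$.} $\phi_*\asymp\sigma\sqrt{\psi/N}$.
\item {\bf Estimation of $\|\bt\|_2^2$.}
$q^*_{s,\kappa}\asymp
\min\big(\sigma^2\psi/N+\sigma\kappa/\sqrt N,\ \kappa^2\big)$.
\end{itemize}
These statements follow from Corollary~\ref{cor} and Theorem~\ref{th:lower}. We
also recover the bounds in expectation and the exponential deviation bound of
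\cite{CCCTW}; Section~\ref{sec:compare} gives the correspondence.

Two observations account for the brevity of the proof. First, a sum of $s^2$
noise terms of size $\sigma^2/N$ fluctuates by only $s\sigma^2/N$, which is
within the target rate. So we can afford to keep $s^2$ coordinates. This needs no
threshold and no knowledge of $\sigma$, and for $s\ge\sqrt p$ it keeps
everything. Second, we treat the noise as one more column of the design. A single
lower bound for the augmented matrix then controls both the preliminary estimator
and the residual scale needed for the test.

\section{Assumptions and notation}

Let $n=\lfloor N/4\rfloor$. We use four disjoint subsamples of size $n$, the
first of which is $(\XX_1,\bY_1)$, with rows $1,\dots,n$ and noise $\bxi_1$. The
$i$th row of $\XX$ is $\bX^i$, and $\bZ^i=(\bX^i,\xi_i)\in\RR^{p+1}$. The vector
$\bu_J$ is obtained from $\bu$ by setting to zero the entries outside $J$. For a
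random variable $U$ we write $\|U\|_{L^m}=(\esp|U|^m)^{1/m}$. The letters $C,c$
denote positive constants that depend only on the parameters $\mu,K,L$ of the
conditions in force, and may change from line to line.

\paragraph{Assumptions.} The rates use only the first two conditions below.
\begin{itemize}
\item[(M)] All $X_{ij}$ and $\xi_i$ have fourth moment at most $\mu$, where
$\mu\ge3$.
\item[(P)] $s\log(ep/s)\le\kappa_0N$, where $\kappa_0=10^{-5}\mu^{-2}$.
\item[(D)] All $X_{ij}$ have Lebesgue densities bounded by $K$.
\item[(G)] All $X_{ij}$ and $\xi_i$ are $L$-subGaussian. Here $U$ is called
$L$-subGaussian if $\esp e^{tU}\le e^{L^2t^2/2}$ for all $t\in\RR$.
\end{itemize}
Condition (G) implies (M) with $\mu=16L^4$, and (P) implies $n\ge N/5$. Expanding
the fourth power shows that, under (M),
\begin{equation}\label{four}
\esp\ip{\bZ^i}{\bz}^2=\|\bz\|_2^2,\qquad
\esp\ip{\bZ^i}{\bz}^4\le\mu\|\bz\|_2^4\qquad(\bz\in\RR^{p+1}).
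\end{equation}

\paragraph{Textbook tools.} Besides elementary inequalities, we use the following
four facts.
\begin{itemize}
\item[(T1)] (Symmetrization and contraction, \cite[Chapter 11]{BLM}.) If
$\varphi$ is $1$-Lipschitz with $\varphi(0)=0$, the set $T$ is compact, and
$\epsilon_i$ are independent random signs, independent of the $\bZ^i$, then
\[
\esp\sup_{\bz\in T}\sum_i\big[\esp\varphi(\ip{\bZ^i}{\bz})
-\varphi(\ip{\bZ^i}{\bz})\big]
\le2\,\esp\sup_{\bz\in T}\sum_i\epsilon_i\ip{\bZ^i}{\bz}.
\]
\item[(T2)] (Bounded differences, \cite[Theorem 6.2]{BLM}.) If a function $\Phi$
of $n$ independent variables changes by at most $1/n$ when one of them is
changed, then $\prob(\Phi>\esp\Phi+t)\le e^{-2nt^2}$ for $t>0$.
\item[(T3)] (Bernstein, \cite[Lemma 2.7.7 and Theorem 2.8.1]{Vershynin}.) Let
$\zeta_1,\dots,\zeta_n$ be independent, each a product of two possibly dependent
$L$-subGaussian variables. For $x>0$, with probability at least $1-2e^{-x}$,
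$|n^{-1}\sum_i(\zeta_i-\esp\zeta_i)|\le C(\sqrt{x/n}+x/n)$.
\item[(T4)] (Nets, \cite[Sections 4.2 and 4.4]{Vershynin}.) There is a set
$\mathcal N$ of at most $5^p$ unit vectors such that
$\|\bu\|_2\le2\max_{\bw\in\mathcal N}\ip{\bw}{\bu}$ for all $\bu\in\RR^p$.
\end{itemize}

\section{Generic estimator}

Set
\[
k=\min(s^2,p),\qquad m=4+\lceil\log(p/k)\rceil .
\]
Then
\begin{equation}\label{psi}
\sqrt k\,m\le10\psi,\qquad
\log2\le\psi\le\min\big(\sqrt p,\ s\log(ep/s)\big).
\end{equation}
To see the first inequality, put $x=\sqrt p/s$. If $x\ge1$, then $\sqrt k=s$ and
$m\le5+2\log x\le10\log(1+x)$. If $x<1$, then $\sqrt k\,m=4\sqrt p$ and
$\psi\ge sx\log2=\sqrt p\log2$. The others are immediate. In particular, (P)
implies $n\ge2m$.

Let $\hbt$ be any estimator computed from the first subsample. For $i$ in the
other three subsamples, define
\[
\bV^i=\hbt+R_i\bX^i,\qquad R_i=Y_i-\ip{\bX^i}{\hbt}.
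\]
Form $2m-1$ disjoint blocks of size $\lfloor n/(2m)\rfloor$ in the second
subsample. Let $W_j$ be the median of the $2m-1$ block averages of the $j$th
coordinate of $\bV^i$. Let $J$ be the set of indices of the $k$ largest values
$|W_j|$, with ties broken by the index. Finally, let $\bA$ and $\bB$ be the
averages of $\bV^i$ over the third and the fourth subsample. Our estimators are
\begin{equation}\label{estimator}
\hat Q=\sum_{j\in J}A_jB_j,\qquad \hat\Lambda=|\hat Q|^{1/2}.
\end{equation}
The risk depends on $\hbt$ only through
\[
\tau=\big(\sigma^2+\|\hbt-\bt\|_2^2\big)^{1/2}.
\]

\begin{theorem}\label{th:generic}
Assume (M) and $n\ge2m$. For all $\bt\in B_0(s)$ and $\sigma>0$,
\[
\esp_{\bt,\sigma}\big[(\hat Q-Q(\bt))^2\,\big|\,\XX_1,\bY_1\big]
\le C\Big(\tau^4\frac{\psi^2}{n^2}+\tau^2\frac{\|\bt\|_2^2}{n}\Big).
\]
\end{theorem}

\section{Upper bounds}\label{sec:upper}

\subsection{Preliminary estimator}

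From now on, $\hbt$ is a measurable choice of the least squares estimator over
$B_0(s)$:
\begin{equation}\label{pilot}
\hbt\in\mathop{\rm argmin}_{\mathbf t\in B_0(s)}\|\bY_1-\XX_1\mathbf t\|_2,
\qquad \hat\sigma=\|\bY_1-\XX_1\hbt\|_2/\sqrt n .
\end{equation}

\subsection{Estimation of $Q(\bt)$ and $\|\bt\|_2$}

\begin{theorem}\label{th:upper}
Assume (M) and (P). There is an event $\cE$ of probability at least $1-e^{-cN}$
such that, for all $\bt\in B_0(s)$ and $\sigma>0$,
\begin{align*}
\esp_{\bt,\sigma}\big[(\hat Q-Q(\bt))^2\,\ind_\cE\big]
&\le C\Big(\sigma^4\frac{\psi^2}{N^2}+\sigma^2\frac{\|\bt\|_2^2}{N}\Big),\\
\esp_{\bt,\sigma}\big[(\hat\Lambda-\|\bt\|_2)^2\,\ind_\cE\big]
&\le C\sigma^2\frac{\psi}{N}.
\end{align*}
If (D) also holds, both bounds are true without the factor $\ind_\cE$.
\end{theorem}

For subGaussian entries there is also an exponential bound. It concerns
$\hat Q_D=\ip{\bA}{\bB}$ and $\hat\Lambda_D=|\hat Q_D|^{1/2}$, which coincide
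with \eqref{estimator} when $s\ge\sqrt p$. It is not needed for the three rates.

\begin{theorem}\label{th:dev}
Assume (G), (M) and (P). For all $\bt\in B_0(s)$, $\sigma>0$ and $0<v\le p$, with
probability at least $1-Ce^{-v}-Ce^{-cN}$,
\[
|\hat Q_D-Q(\bt)|\le C\sqrt v\Big(\sigma^2\frac{\sqrt p}{N}
+\sigma\frac{\|\bt\|_2}{\sqrt N}\Big),\qquad
\big|\hat\Lambda_D-\|\bt\|_2\big|\le C\sigma\frac{(pv)^{1/4}}{\sqrt N}.
\]
\end{theorem}

\subsection{Signal detection and the three rates}

For a constant $\beta>0$, define
\[
\Delta=\ind\big\{\hat\Lambda>\beta\hat\sigma\sqrt{\psi/N}\big\},
\qquad \tilde Q=\Delta\,\hat\Lambda^2 .
\]

\begin{corollary}\label{cor}
Assume (M) and (P). There are $\beta$, $C_\delta$ and $N_0$, depending only on
$\delta$ and $\mu$, with the following properties for $N\ge N_0$. We have
$R(\Delta,\rho)\le\delta$ for all $\rho\ge C_\delta\sqrt{\psi/N}$. Moreover, for
all $\bt\in B_0(s)$ and $\sigma>0$, with probability at least $1-\delta$,
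\[
\big|\hat\Lambda-\|\bt\|_2\big|\le C_\delta\sigma\sqrt{\frac\psi N},\qquad
|\tilde Q-Q(\bt)|\le\min\Big(C_\delta\Big[\sigma^2\frac\psi N
+\sigma\frac{\|\bt\|_2}{\sqrt N}\Big],\ \|\bt\|_2^2\Big).
\]
\end{corollary}

Since $s\log(ep/s)\ge1$, the condition $N\ge N_0$ is automatic if $\kappa_0$ is
decreased in terms of $\delta$, as in the Summary.

\subsection{Comparison with the statements of \cite{CCCTW}}\label{sec:compare}

Each set of hypotheses for the upper bounds in \cite{CCCTW} implies (M). The
condition $p\le\gamma N$ with small $\gamma$ implies (P), because
$s\log(ep/s)\le p$.

The bounds of Theorems 2 and 3 of \cite{CCCTW} are the last assertion of our
Theorem~\ref{th:upper}, for $s=p$ and for $s\le\sqrt p$ respectively. By Markov's
inequality they give bounds in probability with no restriction $N\ge N_0$, and on
$\{\|\bt\|_2\le\kappa\}$ the estimator $\min(|\hat Q|,\kappa^2)$ adds the term
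$\kappa^2$. The bounds of Theorem 4 of \cite{CCCTW} follow from
Theorem~\ref{th:dev} with $\min(v,p)$ in place of $v$, since
$e^{-p}\le e^{-s\log(ep/s)}$.

Two statements of \cite{CCCTW} need a comment. The proof of its Theorem 5 gives a
second moment bound on an event of high probability and ends with Markov's
inequality. That bound is contained in Theorem~\ref{th:upper}. The statement as
printed combines a fixed constant with a failure probability exponentially small
in $\min(n,s\log(ep/s))$. We do not claim this, and no estimator achieves it
uniformly in $\bt$. Indeed, for Gaussian entries, $s=\sigma=1$, $p\to\infty$ and
$\kappa$ large, it would distinguish $\kappa\be_1$ from
$(\kappa+C'/\sqrt N)\be_1$ with vanishing error for some constant $C'$. Yet the
Kullback--Leibler divergence between the two laws is $C'^2/2$. Next, Corollary 3
of \cite{CCCTW}, on testing in low dimension, omits the condition $N\ge N_0$. Its
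argument needs this condition, through Lemma 2 there, and so does ours.

We chose \eqref{pilot} because it is quick to analyse, although it is hard to
compute. Theorem~\ref{th:generic} allows any preliminary estimator, and the later
proofs use only that $\tau$ and $\hat\sigma$ are of order $\sigma$. For
$p\le\kappa_0N$ one can take ordinary least squares, which is \eqref{pilot} with
$s=p$ and is covered by our lemmas. Under (G) one can take the Square-Root Slope,
with the guarantees and failure probability in \cite[Propositions 1 and
2]{CCCTW}. So polynomial time versions exist in the same cases as in
\cite{CCCTW}. None of our proofs relies on this remark.

\section{Lower bounds}

\begin{theorem}\label{th:lower}
Let all $X_{ij}$ and $\xi_i$ be standard normal, and put
$r=\min(\sqrt{\psi/N},1)$. For every $\delta\in(0,1)$ there is $c_\delta>0$,
depending only on $\delta$, such that every test satisfies
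$R(\Delta,\rho)>\delta$ for $\rho\le c_\delta r$. Moreover, for all
$\sigma_0,\kappa>0$ and every estimator $\hat T$,
\begin{gather*}
\sup_{\sigma_0/2\le\sigma\le\sigma_0}\ \sup_{\bt\in B_0(s)}
\prob_{\bt,\sigma}\Big(\big|\hat T-\|\bt\|_2\big|>c_\delta\sigma_0r\Big)
\ge\delta,\\
\sup_{\sigma_0/2\le\sigma\le\sigma_0}\
\sup_{\substack{\bt\in B_0(s)\\ \|\bt\|_2\le\kappa}}
\prob_{\bt,\sigma}\Big(|\hat T-Q(\bt)|>c_\delta
\min\Big(\sigma_0^2r^2+\frac{\sigma_0\kappa}{\sqrt N},\ \kappa^2\Big)\Big)
\ge\delta .
\end{gather*}
\end{theorem}

This implies Theorems 6 and 7 of \cite{CCCTW}, where the supremum is over all
$\sigma>0$. Under (P) we have $r=\sqrt{\psi/N}$, so the bounds match those of
Corollary~\ref{cor}.

\section{Proof of Theorem~\ref{th:generic}}\label{sec:proof1}

Condition on the first subsample throughout, and put $\nu^2=\mu\tau^2$. We have
$R_i=\ip{\bZ^i}{(\bt-\hbt,\sigma)}$, so $\esp(R_i\bX^i)=\bt-\hbt$. Hence the
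vectors $\bV^i$ are independent and, by \eqref{four} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{mean}
\esp\bV^i=\bt,\qquad
\var\ip{\bw}{\bV^i}\le\esp\big[\ip{\bX^i}{\bw}^2R_i^2\big]\le\nu^2\|\bw\|_2^2
\qquad(\bw\in\RR^p).
\end{equation}
Nothing else about the model is used. Write
\begin{equation}\label{split}
\hat Q-Q(\bt)=\ip{\bt_J}{\bA-\bt}+\ip{\bA_J}{\bB-\bt}-\|\bt_{J^c}\|_2^2 .
\end{equation}

\paragraph{The two linear terms.} Recall that $J$, $\bA$ and $\bB$ are
independent. By \eqref{mean}, the second moments of the first two terms in
\eqref{split} are at most
\begin{equation}\label{linear}
\frac{\nu^2}{n}\|\bt\|_2^2\qquad\text{and}\qquad
\frac{\nu^2}{n}\,\esp\|\bA_J\|_2^2
\le\frac{\nu^2}{n}\Big(\|\bt\|_2^2+\frac{k\nu^2}{n}\Big).
\end{equation}

\paragraph{The discarded coordinates.} The last term in \eqref{split} vanishes if
$k=p$, so let $k=s^2$. Put $U_j=|W_j-\theta_j|$. Let $D_1,\dots,D_{2m-1}$ be the
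absolute errors of the block averages of coordinate $j$. They are independent,
and $\esp D_b\le2\nu\sqrt{m/n}$ because a block has at least $n/(4m)$ points. By
the definition of the median, at least $m$ of them are $\ge U_j$. Therefore
$U_j^m\le\sum_{|I|=m}\prod_{b\in I}D_b$. This sum has at most $4^m$ terms, so
\begin{equation}\label{median}
\|U_j\|_{L^m}\le8\nu\sqrt{m/n}.
\end{equation}

Let $S$ be the support of $\bt$ and suppose that $j\in S\setminus J$. Then
$J\setminus S$ has at least $s^2-s+1\ge k/2$ elements $l$, and each satisfies
$U_l=|W_l|\ge|W_j|$. Hence
\[
|W_j|\le H:=\Big(\frac2k\sum_{l=1}^pU_l^m\Big)^{1/m},
\qquad\text{and so}\qquad |\theta_j|\le U_j+H .
\]
The choice of $m$ gives $(2p/k)^{1/m}\le3$, so $\|H\|_{L^m}\le24\nu\sqrt{m/n}$ by
\eqref{median}. Since $m\ge4$, Minkowski's inequality yields
\begin{equation}\label{bias}
\big\|\,\|\bt_{J^c}\|_2^2\,\big\|_{L^2}
\le\sum_{j\in S}\|U_j+H\|_{L^4}^2\le32^2\,\nu^2\,\frac{\sqrt k\,m}{n}.
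\end{equation}
The theorem follows from \eqref{split}, \eqref{linear}, \eqref{bias} and
\eqref{psi}. \qed

\section{Proofs for Section~\ref{sec:upper}}

\subsection{Preliminary lemmas}

Put $d=\min(2s,p)$ and $c_0=10^{-4}\mu^{-2}$. Condition (P) and $n\ge N/5$ give
\begin{equation}\label{count}
s\le c_0n/2,\qquad \binom pd\le(ep/s)^{2s}\le e^{c_0n}.
\end{equation}
Let $\cE$ be the event that
\[
\|\XX_1\bu+a\bxi_1\|_2\ge\frac{\sqrt n}{8\mu}\big(\|\bu\|_2^2+a^2\big)^{1/2}
\qquad\text{for all }\bu\in B_0(d),\ a\in\RR .
\]
Take $\bu=\bt-\hbt$ and $a=\sigma$, and compare $\hbt$ with $\bt$ in
\eqref{pilot}. This shows that, on $\cE$,
\begin{equation}\label{chain}
\frac{\sigma}{8\mu}\le\frac{\tau}{8\mu}\le\hat\sigma
\le\sigma\frac{\|\bxi_1\|_2}{\sqrt n}.
\end{equation}

\begin{lemma}\label{lem:design}
Under (M) and (P), $\prob(\cE^c)\le e^{-3c_0n}$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=\min(|x|,1)$. For all real $x$ we have
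$x^2\le2\mu\varphi(x)+x^4/(2\mu)$, as is seen by considering $x^2\le2\mu$ and
$x^2>2\mu$. By \eqref{four}, $\esp\varphi(\ip{\bZ^i}{\bz})\ge1/(4\mu)$ for every
unit vector $\bz$. Fix $d$ of the first $p$ coordinates. Let $T$ be the set of
unit vectors of $\RR^{p+1}$ supported on these coordinates and the last one, and
put
\[
\Phi=\sup_{\bz\in T}\frac1n\sum_{i=1}^n
\big[\esp\varphi(\ip{\bZ^i}{\bz})-\varphi(\ip{\bZ^i}{\bz})\big].
\]
The supremum on the right of (T1) is the Euclidean norm of $d+1$ coordinates of
$\sum_i\epsilon_i\bZ^i$. So $\esp\Phi\le2\sqrt{(d+1)/n}\le1/(16\mu)$, by
\eqref{count}. By (T2), $\Phi\le1/(8\mu)$ outside an event of probability
$e^{-n/(128\mu^2)}\le e^{-4c_0n}$. In that case, for all $\bz\in T$,
\[
\Big(\frac1n\sum_{i=1}^n\ip{\bZ^i}{\bz}^2\Big)^{1/2}
\ge\frac1n\sum_{i=1}^n\varphi(\ip{\bZ^i}{\bz})\ge\frac1{8\mu}.
\]
A union bound over the $\binom pd$ choices of coordinates completes the proof.
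\end{proof}

The next lemma serves only to remove $\ind_\cE$ in Theorem~\ref{th:upper}.

\begin{lemma}\label{lem:moment}
Under (M), (P) and (D), $\esp_{\bt,\sigma}\tau^4\le C\sigma^4$ for all
$\bt\in B_0(s)$ and $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\ell$ be the minimum of $\|\XX_1\bu\|_2/\sqrt n$ over unit vectors
$\bu\in B_0(d)$. By \eqref{pilot}, $\|\XX_1(\hbt-\bt)\|_2\le2\sigma\|\bxi_1\|_2$,
so $\|\hbt-\bt\|_2\le2\sigma\|\bxi_1\|_2/(\ell\sqrt n)$. As $\ell$ is independent
of $\bxi_1$ and $\esp\|\bxi_1\|_2^4\le\mu n^2$, it suffices to prove
$\esp\ell^{-4}\le C$.

Consider a $d\times d$ submatrix $\mathbb M$ of $\XX_1$, with columns
$\mathbf M_j$. Let $\bw_j$ be a unit vector that is a function of the columns
other than $\mathbf M_j$ and is orthogonal to them. Some entry of $\bw_j$ has
modulus at least $d^{-1/2}$. So, given the other columns,
$\ip{\bw_j}{\mathbf M_j}$ has a density bounded by $K\sqrt d$. If
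$\|\mathbb M\bu\|_2\le t$ for a unit vector $\bu$, then $|u_j|\ge d^{-1/2}$ for
some $j$, and
$|\ip{\bw_j}{\mathbf M_j}|=|\ip{\bw_j}{\mathbb M\bu}|/|u_j|\le t\sqrt d$. Such a
$\bu$ therefore exists with probability at most $2Kd^2t$.

Since $n\ge10d$, any $d$ columns of $\XX_1$ contain ten independent square
submatrices. With \eqref{count}, this gives
$\prob(\ell\le t)\le e^{c_0n}(2Kn^{5/2}t)^{10}$. For $t<1/(8\mu)$ we also have
$\prob(\ell\le t)\le\prob(\cE^c)\le e^{-3c_0n}$. The geometric mean of the two
bounds is $e^{-c_0n}(2Kn^{5/2}t)^5\le Ct^5$. Hence $\esp\ell^{-4}\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

The event $\cE$ depends only on the first subsample, and
$\esp[\tau^4\ind_\cE]\le C\sigma^4$ by \eqref{chain}. The bounds for $\hat Q$ now
follow from Theorem~\ref{th:generic} and Lemmas~\ref{lem:design}
and~\ref{lem:moment}.

To pass to the norm, note that for every real $y$ and every $a>0$,
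\begin{equation}\label{root}
\big||y|^{1/2}-\|\bt\|_2\big|\le a+\frac{2\,|y-Q(\bt)|}{a+\|\bt\|_2}.
\end{equation}
Indeed, the left side multiplied by $|y|^{1/2}+\|\bt\|_2$ is at most
$|y-Q(\bt)|$. If the left side exceeds $a$, then
$|y|^{1/2}+\|\bt\|_2\ge\max(a,\|\bt\|_2)$, which gives \eqref{root}. Take
$y=\hat Q$ and $a=\sigma\sqrt{\psi/N}$. As $\psi\ge\log2$, the bound just proved
for the second moment of $\hat Q-Q(\bt)$ is at most $Ca^2(a+\|\bt\|_2)^2$. The
bounds for $\hat\Lambda$ follow. \qed

\subsection{Proof of Corollary~\ref{cor}}

Write $\varepsilon=\sqrt{\psi/N}$. Choose $N_0$ so that $\prob(\cE^c)\le\delta/4$
for $N\ge N_0$. By Theorem~\ref{th:upper}, \eqref{chain} and Markov's inequality,
there is $D=D(\delta,\mu)\ge1$ such that, with probability at least $1-\delta/2$,
\[
|\hat Q-Q(\bt)|\le D\Big(\sigma^2\varepsilon^2
+\sigma\frac{\|\bt\|_2}{\sqrt N}\Big),\qquad
\big|\hat\Lambda-\|\bt\|_2\big|\le D\sigma\varepsilon,\qquad
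\frac\sigma D\le\hat\sigma\le D\sigma .
\]
Take $\beta=4D^2$ and work on this event.

If $\Delta=1$, then $\hat\Lambda>4D\sigma\varepsilon$, so
$\|\bt\|_2>3\hat\Lambda/4$. Thus $\bt\ne\mathbf 0$ and $0\le\tilde Q\le2Q(\bt)$.
It follows that $|\tilde Q-Q(\bt)|\le\min(|\hat Q-Q(\bt)|,Q(\bt))$.

If $\Delta=0$, then $\|\bt\|_2\le5D^3\sigma\varepsilon$, and
$|\tilde Q-Q(\bt)|=Q(\bt)\le25D^6\sigma^2\varepsilon^2$.

So each error probability of the test is at most $\delta/2$ when
$\rho>5D^3\varepsilon$, and all the claims hold with $C_\delta=25D^6$. \qed

\subsection{Proof of Theorem~\ref{th:dev}}

Condition on the first subsample. Then $R_i/\tau$ and $\ip{\bX^i}{\bw}$, for a
unit vector $\bw$, are $L$-subGaussian with variance $1$. Let $\cF_A$ be the
event that the average of $R_i^2$ over the third subsample is at most $C\tau^2$.
By (T3), $\prob(\cF_A^c)\le2e^{-n}$ for a suitable $C$. We claim that, for all
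unit $\bw$ and all $x>0$,
\begin{equation}\label{subg}
\prob\Big(\cF_A\cap\big\{|\ip{\bw}{\bA-\bt}|>C\tau\sqrt{x/n}\big\}\Big)
\le2e^{-x}.
\end{equation}
We have $\ip{\bw}{\bA-\bt}=n^{-1}\sum_i\ip{\bX^i}{\bw}R_i-\ip{\bw}{\bt-\hbt}$, so
for $x\le n$ the claim is (T3). For $x>n$, the Cauchy--Schwarz inequality bounds
the modulus of this quantity on $\cF_A$ by
$\tau+C\tau(n^{-1}\sum_i\ip{\bX^i}{\bw}^2)^{1/2}$. By (T3), the last average is
at most $Cx/n$ with probability at least $1-2e^{-x}$. This proves \eqref{subg}.
The same holds for $\bB$, with the analogous event $\cF_B$.

Apply \eqref{subg} with $x=3p$ to each vector of the net in (T4). On $\cF_A$ we
get $\|\bA-\bt\|_2\le C\tau\sqrt{p/n}$, except with probability
$2\cdot5^pe^{-3p}\le2e^{-v}$. Next apply \eqref{subg} with $x=v$ to $\bA$ in the
direction of $\bt$ and, conditionally on $\bA$, to $\bB$ in the direction of
$\bA$. With probability at least $1-6e^{-v}-4e^{-n}$,
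\[
|\hat Q_D-Q(\bt)|\le|\ip{\bt}{\bA-\bt}|+|\ip{\bA}{\bB-\bt}|
\le C\tau\sqrt{v/n}\,\big(\|\bt\|_2+\tau\sqrt{p/n}\big).
\]
By \eqref{chain}, Lemma~\ref{lem:design} and (T3) for $\|\bxi_1\|_2^2$, we have
$\tau\le C\sigma$ with probability at least $1-3e^{-cN}$. This gives the first
bound. The second follows from \eqref{root} with $a=\sigma(pv)^{1/4}/\sqrt N$,
because $v\le p$ makes the first bound at most $Ca(a+\|\bt\|_2)$. \qed

\section{Proofs of the lower bounds}

Let $s_0=\min(s,\lfloor\sqrt p\rfloor)$ and
$b=\lfloor p/s_0\rfloor\ge p/(2s_0)$. Then
\begin{equation}\label{s0}
\psi\le3s_0\log(1+p/s_0^2).
\end{equation}
This is clear for $s\le\sqrt p$. For $s>\sqrt p$ it follows from
$\psi\le\sqrt p\le2s_0$ and $\log2>2/3$.

Fix $s_0$ disjoint groups of $b$ coordinates. For $0<t<1$, draw $\bt$ by picking
one coordinate uniformly and independently in each group, setting these equal to
$t/\sqrt{s_0}$ and all others to zero. Then $\bt\in B_0(s)$ and $\|\bt\|_2=t$.
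Let $\mathbb P_t$ be the mixture of the laws $\prob_{\bt,\sqrt{1-t^2}}$ under
this prior.

\begin{lemma}\label{lem:tv}
In the Gaussian model, if $0<\eta\le1/2$ and $0<t\le\eta r/3$, then the total
variation distance between $\mathbb P_t$ and $\prob_{\mathbf 0,1}$ is at most
$\eta$.
\end{lemma}

\begin{proof}
Under $\prob_{\bt,\sqrt{1-t^2}}$, an observation $(\bX^i,Y_i)$ is centered
Gaussian with covariance $\Sigma=\mathbb I+\mathbb D$. Here
$\mathbb D=\bt\be^T+\be\bt^T$, the vector $\be$ is the last basis vector of
$\RR^{p+1}$, and $\bt$ is padded with a zero. The eigenvalues of $\Sigma$ lie in
$[1-t,1+t]\subset(0,2)$. Let $f,f'$ be the densities of one observation for two
draws $\bt,\bt'$, and let $f_0$ be the standard normal density. Gaussian
integration gives
\[
\int\frac{ff'}{f_0}
=\det\big(\Sigma(\Sigma^{-1}+\Sigma'^{-1}-\mathbb I)\Sigma'\big)^{-1/2}
=\det(\mathbb I-\mathbb D\mathbb D')^{-1/2}=\frac1{1-\ip{\bt}{\bt'}},
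\]
since $\mathbb D\mathbb D'=\bt\bt'^T+\ip{\bt}{\bt'}\be\be^T$. For independent
draws, $\ip{\bt}{\bt'}=t^2G/s_0\in[0,1/2]$, where $G$ is binomial with parameters
$s_0$ and $1/b$. Put $\lambda=2Nt^2/s_0$. By \eqref{s0},
$\lambda\le\eta^2\log(1+p/s_0^2)$, and so $e^\lambda-1\le\eta^2p/s_0^2$. Using
$(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, we obtain
\[
1+\chi^2(\mathbb P_t,\prob_{\mathbf 0,1})
=\esp\big(1-\ip{\bt}{\bt'}\big)^{-N}\le\esp e^{\lambda G}
\le\exp\Big(\frac{s_0}b(e^\lambda-1)\Big)\le e^{2\eta^2}\le1+4\eta^2 .
\]
The total variation distance is at most $\frac12\sqrt{\chi^2}\le\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Put $\eta=(1-\delta)/2$ and $t_*=\eta r/3$. If $\rho\le t_*$, the prior defining
$\mathbb P_{t_*}$ is carried by the alternative. By Lemma~\ref{lem:tv}, every
test has $R(\Delta,\rho)\ge1-\eta>\delta$.

For estimation, we may rescale $\bY$ and assume $\sigma_0=1$. Let
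$M=\lceil1/\eta\rceil$. Suppose that $M$ mixtures are all within total variation
distance $\eta$ of one law $\mathbb Q$. Suppose also that the functional equals
$y_l$ under the $l$th prior, and that these values are at least $3h$ apart. The
events $\{|\hat T-y_l|\le h\}$ are disjoint, so one of them has
$\mathbb Q$-probability at most $1/M$. Under the corresponding mixture, and hence
at some point of its prior, the error exceeds $h$ with probability at least
$1-1/M-\eta\ge\delta$. We apply this three times. All the noise levels involved
lie in $[1/2,1]$.

For $\|\bt\|_2$, take $\mathbb Q=\prob_{\mathbf 0,1}$ and the mixtures
$\mathbb P_{lt_*/M}$, $l=1,\dots,M$. This gives $h=t_*/(3M)$, as required.

For $Q(\bt)$, the same mixtures with $\min(t_*,\kappa)$ in place of $t_*$ give
$h=\min(t_*,\kappa)^2/(3M^2)$, which is of order $\min(r^2,\kappa^2)$.

Finally, let $g=\min(\kappa,\eta/\sqrt N)/(2M)$ and $\bt_l=(\kappa-lg)\be_1$ for
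$l=0,\dots,M$, where $\be_1$ is the first basis vector. Take
$\mathbb Q=\prob_{\bt_0,1}$ and the laws $\prob_{\bt_l,1}$, $l\ge1$. Their
Kullback--Leibler divergences from $\mathbb Q$ are $N(lg)^2/2\le\eta^2/8$, so
Pinsker's inequality bounds the total variation distances by $\eta$. The values
$Q(\bt_l)$ are at least $g\kappa$ apart. This gives $h=g\kappa/3$, which is of
order $\min(\kappa/\sqrt N,\kappa^2)$.

The larger of $\min(r^2,\kappa^2)$ and $\min(\kappa/\sqrt N,\kappa^2)$ is at
least half of $\min(r^2+\kappa/\sqrt N,\kappa^2)$. This completes the proof. \qed

\end{document}
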